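# Polynomial Time Data Reduction for Domination and Connectivity on Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear problem kernel for Dominating Set on planar graphs has been extended to every graph class with an excluded minor. Problems whose solutions must connect distant vertices have resisted this extension: polynomial kernels for Steiner Tree were known only for graphs on surfaces. We give deterministic polynomial kernels on every class with an excluded minor for Steiner Tree, for Steiner Forest, and for a general problem that combines domination with connectivity. For Steiner Tree this determines the limit of polynomial data reduction. Unless NP ⊆ coNP/poly, a class closed under topological minors admits a polynomial kernel if and only if it excludes a minor. The kernels use neither embeddings nor the graph minor structure theorem.

## 1 Introduction

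**Motivation.** Alber, Fellows, and Niedermeier [1] reduced every planar instance of Dominating Set to $O(k)$ vertices in polynomial time. Their work raised a general question: for which problems, and on which graph classes, does preprocessing come with such a guarantee?

Their region decompositions grew into meta-kernelization [4] and the kernels of bidimensionality theory [14]. These methods require that a small solution forces the whole graph to consist of few pieces with small boundaries. This fails once only some vertices need service and the solution has to be connected. A tree on $k$ vertices says almost nothing about the graph around it, and the candidate routes can cross each other in many ways. We develop data reduction for this setting.

**Problem definition and status.** In Steiner Tree we are given a graph $G$, a set $X$ of terminals, and an integer $k$. We ask for a connected vertex set that contains $X$ and at most $k$ other vertices. Red/Blue Dominating Set, the motivating example in [1], is a special case: make the vertices to be dominated terminals, and add one terminal adjacent to all possible dominators. In Steiner Forest we ask for at most $k$ edges that connect given pairs of vertices.

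Our third problem depends on two constants $d,r\ge1$. A *demand* is a set of at most $d$ pairs $(v,j)$, where $v$ is a vertex and $0\le j\le r$. A vertex set $S$ *meets* the demand if $\operatorname{dist}(v,S)\le j$ for at least one of its pairs. In Network Domination we are given a graph $G$, a list of demands, a list of vertex pairs, and integers $p,k$. We ask for a set $S$ of at most $k$ vertices such that

- $S$ meets every demand,
- $G[S]$ has at most $p$ components, and
- each listed vertex pair lies in one component of $G[S]$.

Special cases include Dominating Set, connected distance-$r$ domination of a prescribed vertex set, and Group Steiner Tree with groups of size $d$. The demands need not respect the structure of $G$.

The parameter is always $k$. A *polynomial kernel* is a polynomial time reduction to an equivalent instance of size $k^{O(1)}$.

On general graphs, Steiner Tree has no polynomial kernel unless NP ⊆ coNP/poly, even for the larger parameter $k+|X|$ [8]. Pilipczuk, Pilipczuk, Sankowski, and van Leeuwen [22] obtained polynomial kernels for Steiner problems, parameterized by the size of the solution, on planar and bounded-genus graphs. Suchý [23] extended the planar Steiner Tree kernel to the parameter $k$. To our knowledge, the case of an arbitrary excluded minor has remained open.

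**Results.** All three problems have deterministic polynomial kernels on $K_h$-minor-free graphs, for every fixed $h$ (Theorem 3). The kernels follow from one sparsification result (Theorems 1 and 2), whose simplest form is this:

> Given a $K_h$-minor-free graph, a vertex set $T$, and an integer $k$, one can compute in polynomial time a subgraph on $(k+|T|)^{O(1)}$ vertices with the following property. For every subset of $T$ that can be connected by a tree on at most $k$ vertices, the subgraph contains a smallest such tree.

Among classes closed under topological minors, the excluded minor is also necessary (Theorem 4). In contrast, Dominating Set and Connected Dominating Set have linear kernels on every proper class of this kind [15].

**Relation to previous work.** The idea of preserving optimal trees for all terminal subsets at once comes from [22]. The proof there recursively cuts a disc along short trees, and its later applications, such as [17], also work with embeddings. We replace this recursion by a packing bound for objects that we call spiders. The bound uses only the absence of a $K_{h,h}$ minor.

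Cutting a Steiner tree into pieces with few terminals is familiar from approximation [5] and lossy kernelization [20], where it costs a factor $1+\varepsilon$. We find polynomially many cutting points at which it costs nothing. Our exchange argument is related to the bottleneck test of Duin and Volgenant [11]. We also use domination cores [6, 9], the decomposition of Klein, Plotkin, and Rao [18], and color coding [2].

**Structure of the paper.** Section 2 presents the rules and proves their correctness and running time. Section 3 bounds the size of reduced graphs, derives the kernels, and proves the lower bound. Section 4 states limitations and open questions.

## 2 The Reduction Rules

Fix $h\ge3$ and $d,r\ge1$. All constants, including those in $O$-notation, may depend on these three numbers. The graph $G=(V,E)$ is $K_h$-minor-free and has $n\ge k$ vertices. In particular, it has no $K_{h,h}$ minor. Distances are measured in $G$, and $N^R[v]$ denotes the ball of radius $R$ around $v$. Connected sets are nonempty, and $\log$ has base two.

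We need two known facts.

**Lemma 1.** *There is a constant $b$ for which one can compute, in polynomial time, sets $W(v)\subseteq V$ of size at most $b$ with the following property. Whenever $\operatorname{dist}(u,v)\le r$, some vertex of $W(u)\cap W(v)$ lies on a shortest $u$–$v$ path.*

*Proof.* Given a linear order of $V$, let $W(v)$ consist of the vertices $w$ that are minimal on some $v$–$w$ path of length at most $r$. Minor-free graphs have orders in which these sets have bounded size [16], and such an order can be found in polynomial time [12]. The minimal vertex of a shortest $u$–$v$ path belongs to both sets. ∎

**Lemma 2** (see [18, 19]). *There is an integer constant $\beta\ge1$ such that, for every integer $R\ge0$, one can compute in polynomial time a partition of $V$ into clusters with two properties. Any two vertices of a cluster are at distance at most $\beta R$, and every ball of radius $R$ meets at most $\beta$ clusters.*

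*Proof.* For $R=0$ take singletons. Otherwise we use the following theorem from [18]. Start with the components of $G$ and perform $h$ rounds. In a round, run breadth-first search in each current piece, cut it into bands of $\Delta$ consecutive levels with an arbitrary offset, and take the components of the bands. Then the final pieces have diameter $O(\Delta)$ in $G$.

Take $\Delta=8R$ and use offset $0$ or $4R$ in each round. This gives $2^h$ partitions. A ball of radius $2R$ contained in a current piece occupies at most $4R+1$ consecutive levels, so one of the two offsets leaves it uncut. Thus each $v$ can be assigned a partition and a piece of that partition containing $N^{2R}[v]$. Vertices with the same assignment form a cluster. A ball of radius $R$ meets at most one cluster for each of the $2^h$ partitions. ∎

### 2.1 Redundant Demands

The *code* of a demand $Q$ is the set
$$\{(w,i): (v,j)\in Q,\ w\in W(v),\ 0\le i\le j-\operatorname{dist}(v,w)\}.$$
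It has at most $a=db(r+1)$ elements. A *sunflower* is a family of sets whose pairwise intersections are all equal. By the Erdős–Rado lemma [13], there is a threshold $O(k^a)$ above which any family of distinct codes contains a sunflower with $bk+2$ members. Such a sunflower can be found in polynomial time.

**Rule 1.** Keep one demand for each code. While the number of demands exceeds the threshold, find a sunflower of $bk+2$ codes and delete one of the corresponding demands.

**Lemma 3.** *A set $S$ of at most $k$ vertices that meets all remaining demands meets all original demands.*

*Proof.* Let $E(S)=\{(w,\operatorname{dist}(u,w)):u\in S,\ w\in W(u)\}$. By Lemma 1 and the triangle inequality, $S$ meets a demand exactly when $E(S)$ intersects its code. We have $|E(S)|\le bk$. If $E(S)$ intersects $bk+1$ members of a sunflower, it therefore intersects their common part, and hence the deleted member. ∎

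### 2.2 Spiders

The other two rules shrink the graph. Their input consists of $G$, $k$, a set $T\subseteq V$, and an independent set $F$ of *free* vertices. The *cost* of a vertex set $S$ is $|S\setminus F|$. Its *profile* is the function
$$\pi_S(t)=\min\{\operatorname{dist}(t,S),\,r+1\}\qquad(t\in T).$$
A *substitute* for $S$ is a connected set $S'$ of no larger cost with $\pi_{S'}\le\pi_S$. Note that a substitute contains $S\cap T$. Our aim is to keep a substitute for every connected set of cost at most $k$. Put
$$K=2k+|T|+2,\qquad \rho=13h(r+1)\log K .$$

**Definition 1.** A *spider* consists of a connected vertex set, called its *body*, and $h$ paths, called its *legs*. Each leg begins in the body or at a neighbor of the body. Each leg vertex $x$ carries a *clearance* $\sigma(x)\in\{1,\dots,K\}$, subject to two conditions:

1. $\operatorname{dist}(x,y)\ge\sigma(x)$ whenever $x$ and $y$ lie on different legs;
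2. the clearances of consecutive vertices of a leg differ by at most one.

The *weight* of the spider is $\sum_x1/\sigma(x)$, summed over all leg vertices. The spider is *grounded* if every leg ends in $T$.

The legs are pairwise disjoint, but they may meet the body. Any $h$ disjoint legs can be given their *natural clearance*, which is the distance to the other legs, capped at $K$. Long legs need not be heavy: if the clearance grows linearly along a leg, its weight is logarithmic in its length.

**Lemma 4.** *Given $Y\subseteq V$, one can do one of the following in polynomial time:*

- *find a grounded spider of weight at most $8\beta h\rho$ whose body avoids $Y$ and has at most $hK$ vertices;*
- *correctly report that no grounded spider of weight at most $\rho$ has a body that avoids $Y$ and has at most $K$ vertices.*

*Proof.* Let $s$ range over the powers of two up to $K$. Let $\mathcal P_s$ be the partition of Lemma 2 for $R=2(s-1)$.

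*Searching with a fixed coloring.* Suppose that every cluster of every $\mathcal P_s$ has a color from $\{0,\dots,h\}$. Write $\chi_s(x)$ for the color of the cluster of $\mathcal P_s$ containing $x$. For $1\le i\le h$, call $(x,s)$ *allowed for $i$* if

- $\chi_s$ equals $i$ on all of $N^{s-1}[x]$, and
- $\chi_{s'}(x)\in\{0,i\}$ for every $s'>s$.

Let $(x,s)$ be allowed for $i$ and $(y,s')$ for $j\ne i$, where $s\ge s'$. Then $\chi_s(y)\ne i$, so
$$\operatorname{dist}(x,y)\ge\max\{s,s'\}.\tag{1}$$

Let $w_i(x)$ be the least value $1/s$ for which $(x,s)$ is allowed for $i$, or infinity if there is none. Compute the set $U_i$ of vertices having a path to $T$ of total $w_i$-weight at most $8\beta\rho$. Then look for a vertex from which, for each $i$, a path in $G-Y$ with at most $K$ vertices leads to $U_i$ or to a neighbor of $U_i$.

If there is such a vertex, take the union of these $h$ paths as the body and the corresponding paths to $T$ as legs. By (1), the legs are disjoint, and their natural clearance gives weight at most $8\beta h\rho$.

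*A coloring that works.* Suppose that a spider as in the second alternative exists. Define the *reach* of a leg vertex $x$ as the largest power of two $s$ with $4\beta(s-1)<\sigma(x)$. Thus $s\le\sigma(x)<8\beta s$.

For each $x$ of reach $s$ on leg $i$, prescribe color $i$ for all clusters of $\mathcal P_s$ meeting $N^{s-1}[x]$. These prescriptions do not conflict, and such a cluster contains no vertex of another leg. Indeed, either event would place another leg within distance $(2\beta+2)(s-1)<\sigma(x)$ of $x$. Prescribe color $0$ for all other clusters of $\mathcal P_s$ that contain a leg vertex of reach at most $s$.

Under any coloring with these values, each vertex $x$ of leg $i$, paired with its reach, is allowed for $i$. Hence $w_i(x)\le8\beta/\sigma(x)$, and the search succeeds.

*Few colors are prescribed.* Fix $s$. Along each leg, greedily cover the vertices of reach at most $s$ by disjoint windows of $s$ consecutive vertices, each starting at such a vertex. The last window on a leg may be shorter. Every vertex in a window has clearance below $9\beta s$. If $n_s$ leg vertices have clearance below $9\beta s$, there are thus at most $h+n_s/s$ windows.

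Each prescribed cluster of $\mathcal P_s$ meets the ball of radius $2(s-1)$ around the start of some window, so each window accounts for at most $\beta$ clusters. Moreover,
$$\sum_s\frac{n_s}{s}\le\sum_x\frac{18\beta}{\sigma(x)}\le18\beta\rho .$$
Altogether, at most $m=O(\log K)$ clusters have a prescribed color.

In time $2^{O(m)}n^{O(1)}$ one can construct a family of maps from the clusters to $\{1,\dots,m\}$ such that every set of at most $m$ clusters is mapped injectively by some member [2, 21]. Compose these maps with all $(h+1)^m$ colorings of $\{1,\dots,m\}$. This gives polynomially many colorings, one of which has the prescribed values. We run the search for each of them. ∎

**Rule 2.** Start with $Y=T$. As long as the algorithm of Lemma 4 returns a spider, add its body to $Y$.

Each application enlarges $Y$, so the rule takes polynomial time. From now on, $Y$ denotes the final set.

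### 2.3 Reduced Graphs

A *profile class* is a maximal set of vertices $v$ having the same profile $\pi_{\{v\}}$. A *group* is either a profile class or a singleton $\{y\}$ with $y\in Y$.

**Rule 3.** For every nonempty family of fewer than $h$ groups, compute a connected set meeting all of them that has minimum cost and, subject to this, minimum size. Let $Z_0$ be the union of $Y$ and those computed sets that have cost at most $k$. Obtain $Z$ from $Z_0$ by adding a shortest $t$–$z$ path for all $t\in T$ and $z\in Z_0$ at distance at most $r$. Delete all vertices outside $Z$.

We call $G[Z]$ the *reduced graph*. Each of the required sets can be computed in polynomial time: try all choices of one vertex per group, and apply the Dreyfus–Wagner algorithm [10] with vertex weights.

To prove correctness, fix a connected set $S$ of cost at most $k$. Choose a tree $\tau$ in $G$ whose vertex set is a substitute for $S$, of minimum cost and, subject to this, of minimum size. If $\tau$ is a single vertex, Rule 3 keeps a substitute for it, obtained from its profile class. So assume that $\tau$ has at least two vertices.

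Grow a breadth-first forest whose roots are the vertices of $\tau$. Call a root *marked* if its tree contains a vertex of $T$ at depth at most $r$. For each marked vertex, fix a forest path to one such vertex of $T$ and call it its *tail*. The tails are pairwise disjoint and meet $\tau$ only at their roots.

Every set containing the marked vertices has profile at most $\pi_S$. By minimality, all leaves of $\tau$ are therefore marked, so there are at most $|T|$ leaves. If we root $\tau$ at a non-free vertex, every free vertex other than a leaf has a non-free child. Hence
$$|V(\tau)|\le2k+|T|\le K.\tag{2}$$

Let $D$ be a component of $\tau-Y$. Its *exits* are its marked vertices and its neighbors in $\tau$ outside $D$.

**Lemma 5.** *Every component $D$ of $\tau-Y$ has fewer than $h$ exits.*

*Proof.* Otherwise choose $h$ exits. We construct a grounded spider with body $D$ and weight at most $\rho$. By (2), this contradicts the termination of Rule 2.

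For a marked vertex of $D$, take its tail without the root as a leg. This path is nonempty because $T\subseteq Y$. For a neighbor of $D$, start at that neighbor and walk in $\tau$ away from $D$, always entering the child with the smallest subtree. At the first marked vertex, continue along its tail. The resulting legs are disjoint, and we give them their natural clearance.

Consider a leg of the second kind. Call a vertex *plain* if it is unmarked and has degree two in $\tau$. For a vertex $x$ of the leg that lies in $\tau$, let $\lambda(x)$ be the largest number of consecutive plain vertices on the leg strictly before $x$. We claim that
$$\sigma(x)\ge\frac{\lambda(x)+1}{2(r+1)}.\tag{3}$$

This is clear if $\lambda(x)=0$. Otherwise delete these $\lambda(x)$ vertices from $\tau$. Since $F$ is independent, the cost drops by at least $\lfloor\lambda(x)/2\rfloor$. Two subtrees remain, one containing $x$ and the other containing $D$. Together they contain all marked vertices.

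Any vertex $y$ on another leg is within distance $r$ of the second subtree. We can therefore reconnect the two subtrees by adding at most $\operatorname{dist}(x,y)+r-1$ vertices. The minimality of the cost gives
$$\lambda(x)+1\le2(\operatorname{dist}(x,y)+r)\le2(r+1)\operatorname{dist}(x,y).$$
Since also $\lambda(x)+1\le K$, this proves (3).

We now sum $1/(\lambda(x)+1)$ over the part of the leg in $\tau$. At each branching the current subtree shrinks by at least half. Hence this part has at most $\log K+1$ vertices that are not plain, and at most $\log K+1$ maximal runs of plain vertices.

Consider a run, and let $L$ be the length of the longest earlier run, or zero if there is none. Its $j$-th vertex contributes $1/\max\{j,L+1\}$. The positions $j\le L$ contribute at most one in total. A position $j>L$ contributes $1/j$, and each value of $j$ occurs in this role at most once on the whole leg. The sum is thus at most
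$$2(\log K+1)+1+\ln K\le6\log K .$$

Each leg of either kind has at most $r$ vertices outside $\tau$. By (3), the spider has weight at most $h(12(r+1)\log K+r)\le\rho$. ∎

**Theorem 1.** *The reduced graph $G[Z]$ can be computed in polynomial time. Every connected set of cost at most $k$ has a substitute contained in $Z$ whose profile is the same in $G[Z]$ as in $G$.*

*Proof.* The running time was established above. For each component $D$ of $\tau-Y$, take as groups the singletons of its neighbors in $\tau$ and the profile classes of its marked vertices. By Lemma 5 there are fewer than $h$ of them. The set $D$ together with its neighbors in $\tau$ is connected and meets them all. Hence Rule 3 keeps a connected set $D'$ of no larger cost that meets them all.

Let $S'$ be the union of $V(\tau)\cap Y$ and all the sets $D'$. Each $D'$ contains the neighbors of $D$ in $\tau$. Thus $S'$ is connected, and the remaining vertices of $D'$ cost no more than $D$. Each marked vertex is either retained or represented by a vertex with the same profile. So $S'\subseteq Z_0$ is a substitute for $S$. The shortest paths added by Rule 3 preserve its profile. ∎

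## 3 Polynomial Problem Kernels for Minor-Free Graphs

**Theorem 2.** *The reduced graph has $(k+|T|)^{O(1)}$ vertices.*

The main task is to bound the number of applications of Rule 2. We first show that a minor-free graph has room for only few light spiders with disjoint bodies. We then count the sets kept by Rule 3.

### 3.1 Packing Spiders

**Proposition 1.** *A family of grounded spiders of weight at most $\omega$ with pairwise disjoint bodies has at most $K^{O(1)}2^{O(\omega)}$ members.*

The idea is as follows. If many spiders end in roughly the same places, many of their legs must cross, or else there is a $K_{h,h}$ minor. A single spider then serves as a ruler for locating crossing points on a constant fraction of the others. We shorten their legs to these points and repeat. Describing a new endpoint takes a number of bits proportional to the weight removed.

Shortened spiders need not be grounded, and they keep their original clearances. Throughout this subsection all spiders have weight at most $\omega$, and hence at most $K\omega$ leg vertices.

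The *scale* of a leg vertex $x$ is the largest power of two $s$ with $10(s-1)<\sigma(x)$. It satisfies
$$s\le\sigma(x)<20s.\tag{4}$$
The *height* of $x$ is the number of edges between $x$ and the end of its leg.

**Definition 2.** Let the legs of a spider end at $y_1,\dots,y_h$. The spider has *type* $(c_i,s_i)_{i=1}^h$, where $c_i\in V$, if for every $i$ the scale of $y_i$ is $s_i$ and $\operatorname{dist}(c_i,y_i)<s_i$.

Given a spider of this type, put $B_i=N^{2(s_i-1)}[c_i]$. Then
$$N^{s_i-1}[y_i]\subseteq B_i\subseteq N^{3(s_i-1)}[y_i].\tag{5}$$
Since $\sigma(y_i)>10(s_i-1)$, no leg other than leg $i$ meets $B_i$. The balls are also pairwise disjoint. Indeed, a common vertex of $B_i$ and $B_j$, where $s_i\ge s_j$, would give $\operatorname{dist}(y_i,y_j)\le6(s_i-1)<\sigma(y_i)$.

The *shank* of leg $i$ is its initial part, possibly empty, strictly before its first vertex in $B_i$. Shanks avoid all $h$ balls. For distinct spiders $P,P'$ of the same type, we say that $P'$ *catches* $P$ if some vertex lies on a shank of each, and its height in $P'$ is at most its height in $P$.

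Put $M=K\omega+2hK$.

**Lemma 6.** *Among $N\ge h+4h(M+1)$ spiders of one type with pairwise disjoint bodies, some spider catches at least $(N-h)/(4h)$ others.*

*Proof.* Discard the at most $h$ spiders whose bodies contain one of the vertices $c_i$. Let $N'\ge N-h$ spiders remain.

For each of them and each $i$, choose a shortest path from the first vertex of leg $i$ in $B_i$ to $c_i$. If this path meets the spider's own body, retain only the part after its last vertex in that body. Call the result *foot* $i$. The foot lies in $B_i$, contains $c_i$, and avoids the body. It is adjacent to the body or to shank $i$.

Say that two spiders *clash* if

(a) a shank or foot of one meets the body of the other, or

(b) a shank of one meets a shank of the other.

Suppose that $h$ spiders pairwise do not clash. For each of them, take the union of its body and shanks. For each $i$, take the union of their $i$-th feet. These $2h$ sets are connected and pairwise disjoint, and every set of the first kind is adjacent to every set of the second kind. This is a $K_{h,h}$ minor, a contradiction.

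By Turán's theorem, at least $N'^2/(2h)-N'/2$ pairs clash. The shanks and feet of one spider have at most $M$ vertices in total, so they meet at most $M$ bodies. Hence at most $MN'$ pairs satisfy (a), and at least
$$\frac{N'^2}{2h}-(M+1)N'\ge\frac{N'^2}{4h}$$
pairs satisfy (b). In each of these pairs one spider catches the other. The claim follows by averaging. ∎

**Lemma 7.** *There is a constant $A\ge1$ with the following property. Fix a type and a spider $P'$ of that type. There are lists $\mathcal L_1,\mathcal L_2,\dots$ of types, with $|\mathcal L_j|\le A^j$, such that for every spider $P$ caught by $P'$ the following holds for some $j\ge1$. Shortening one leg of $P$ reduces its weight by at least $j/21$ and gives it a type in $\mathcal L_j$.*

*Proof.* Let $x$ witness that $P'$ catches $P$. Suppose that, in $P$, it lies on leg $i$ and has height $\ell$ and scale $s'$. Since $x\notin B_i$, (5) gives $\ell\ge s_i$. Cut the leg so that it ends at $x$, and let $g$ be the weight removed.

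Clearances change by at most one per edge. Estimating from the two ends of the removed part, and using (4), we obtain
$$g\ge\sum_{t=0}^{\ell-1}\frac1{\sigma(y_i)+t}\ge\ln\Bigl(1+\frac{\ell}{20s_i}\Bigr),\qquad
g\ge\sum_{t=1}^{\ell}\frac1{\sigma(x)+t}\ge\ln\Bigl(1+\frac{\ell}{20s'}\Bigr).$$
In particular, $g\ge\ln(21/20)>1/21$. Set $j=\lfloor21g\rfloor$, so that $j\ge1$ and $g\le j$. The two estimates yield
$$s_i\le\ell\le20e^js',\qquad s'\le\sigma(x)\le\sigma(y_i)+\ell\le40e^js_i .$$
Given $i$ and $j$, this leaves $O(j)$ possibilities for the power of two $s'$.

In $P'$, the vertex $x$ has some height $\ell'\le\ell\le20e^js'$. Let $c'$ be the vertex of height $s'\lfloor\ell'/s'\rfloor$ on the same leg of $P'$. Then $\operatorname{dist}(c',x)<s'$. Replacing $(c_i,s_i)$ by $(c',s')$ therefore gives a type of the shortened spider.

Given $j$ and $s'$, there are at most $h(20e^j+1)$ possibilities for $c'$. So only $O(je^j)$ types arise for a given $j$. ∎

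*Proof of Proposition 1.* For an integer $m\ge0$, let $f(m)$ be the largest size of a family of spiders of one type, with pairwise disjoint bodies and weights at most $\min\{\omega,m/21\}$. Then $f(0)=0$. Shortening legs does not change bodies, so Lemmas 6 and 7 give
$$f(m)\le h+4h(M+1)+4h\sum_{j=1}^{m}A^jf(m-j).$$

By induction, $f(m)\le10h(M+1)(9hA)^m$. Indeed, the first two terms contribute at most half of this bound. The last term contributes a fraction of at most $4h/(9h-1)\le1/2$ of it.

Every grounded spider has a type with $c_i=y_i\in T$ for all $i$. There are at most $(|T|(1+\log K))^h$ such types. Multiplying this number by $f(\lceil21\omega\rceil)$ proves the proposition. ∎

### 3.2 The Size of Reduced Instances

*Proof of Theorem 2.* The spiders found by Rule 2 are grounded, have pairwise disjoint bodies, and have weight $O(\log K)$. By Proposition 1 there are $K^{O(1)}$ of them. Each body has at most $hK$ vertices, so $|Y|=K^{O(1)}$.

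Let $T^*=\bigcup_{t\in T}W(t)$. By Lemma 1, the profile of a vertex $v$ is determined by the set $W(v)\cap T^*$ and the distances from $v$ to its elements, capped at $r+1$. Since $|W(v)|\le b$ and $|T^*|\le b|T|$, there are $K^{O(1)}$ profile classes.

Rule 3 thus considers $K^{O(1)}$ families of groups. By minimality, each set that it keeps has a spanning tree with fewer than $h$ leaves. The argument for (2) bounds its size by $2k+h$. Finally, the added shortest paths have at most $(r+1)|T||Z_0|$ vertices in total. ∎

**Theorem 3.** *For all fixed $h,d,r$, Network Domination, Steiner Tree, and Steiner Forest have deterministic polynomial kernels on $K_h$-minor-free graphs.*

*Proof.* *Network Domination.* Reject if the listed vertex pairs involve more than $k$ vertices. Apply Rule 1, and let $T$ consist of the vertices in the remaining demands and in the listed pairs. Then $|T|=k^{O(1)}$. Apply Rules 2 and 3 with $F=\emptyset$. Output $G[Z]$ with the remaining demands, the distinct listed pairs, and the integers $\min\{p,k\}$ and $k$.

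Given a solution in $G$, replace each of its components by the substitute from Theorem 1. Neither the size nor the number of components increases. The remaining demands are met in $G[Z]$, and the listed pairs stay connected. Conversely, a solution in $G[Z]$ meets the remaining demands in $G$. By Lemma 3, it solves the original instance.

*Steiner Tree.* Contract all edges between terminals, and accept if at most one terminal remains. Now $X$ is independent, and we set $F=X$. Apply Rule 1 to the demands $\{(x,1)\}$ for $x\in X$. Let $T$ consist of the terminals of the remaining demands and any two distinct terminals. Apply Rules 2 and 3, and output $(G[Z],X\cap Z,k)$.

Suppose that a connected set $S$ of cost at most $k$ contains $T$. Then every vertex of $T$ has a neighbor in $S\setminus X$. By Lemma 3, so does every vertex of $X$. Thus any further terminals can be added to $S$ while keeping it connected.

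It follows that each of the two instances is a yes-instance exactly when its graph has a connected set of cost at most $k$ containing $T$. By Theorem 1, these conditions are equivalent.

*Steiner Forest.* Discard pairs with equal ends. Let $T$ consist of the vertices in the other pairs, and reject if $|T|>2k$. Apply Rules 2 and 3 with $F=\emptyset$ and cost bound $k+1$. By Theorem 1, each tree of a solution can be replaced by a tree in $G[Z]$ that has no more edges and contains all its terminals.

In all three cases, Theorem 2 bounds the size of the output. ∎

As in [1], the kernel also yields a subexponential algorithm. The method is due to Tazari [24].

**Corollary 1.** *On $K_h$-minor-free graphs, Steiner Tree can be solved deterministically in time $2^{O(\sqrt{\ell\log\ell})}+n^{O(1)}$, where $\ell=k+|X|$.*

*Proof.* Compute the kernel and put $q=\lceil\sqrt{\ell\log\ell}\,\rceil$. In polynomial time, its vertices can be split into $q+1$ classes so that deleting any one class leaves treewidth $O(q)$ [7]. Some class contains at most $\ell/q$ vertices of a solution.

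Try every class and every subset of it of at most that size, deleting the rest of the class. Discard choices that delete a terminal. There are $2^{O(q)}$ choices, each leaving treewidth $O(q)$. Each resulting instance can be solved in time $2^{O(q)}$ [3]. ∎

### 3.3 The Excluded Minor Is Necessary

**Theorem 4.** *Let $\mathcal G$ be a graph class closed under topological minors, and assume NP ⊄ coNP/poly. Then Steiner Tree on $\mathcal G$ has a polynomial kernel if and only if $\mathcal G$ excludes some minor. This holds for both parameters $k$ and $k+|X|$. The output graph is not required to belong to $\mathcal G$.*

*Proof.* Theorem 3 gives one direction. Suppose that $\mathcal G$ excludes no minor. A minor of maximum degree three is also a topological minor, so $\mathcal G$ contains all graphs of maximum degree three. By [8], it suffices to reduce Steiner Tree to such graphs while increasing $\ell=k+|X|$ only polynomially.

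If $\log n>\ell$, the Dreyfus–Wagner algorithm solves the instance in polynomial time. Otherwise replace each vertex by a binary tree of depth at most $\ell$, with one leaf for each incident edge. Replace each edge by a path with $L=2\ell^2$ inner vertices between the two corresponding leaves. The new terminals are the roots of the trees representing $X$.

A tree on at most $\ell$ vertices containing $X$ gives a connected set that contains the new terminals and has at most
$$(\ell-1)L+2(\ell-1)\ell+\ell<\ell L$$
vertices. Conversely, a connected set with fewer than $\ell L$ vertices traverses at most $\ell-1$ of the long paths. If it contains the new terminals, the corresponding edges connect $X$ in the original graph. The bound $\ell L-1$ on the total size therefore gives an equivalent instance. ∎

## 4 Concluding Remarks

On graphs with an excluded minor, connectivity can be added to domination without losing polynomial data reduction. Theorems 1 and 2 can also be used beyond the three problems treated here. They preserve a smallest connected solution of size at most $k$ whenever feasibility depends monotonically on the profile over a known set $T$.

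Our bounds are quantitatively weak. The kernels are far from linear, and we make no claim about practical performance. Their degree depends on $h$, whereas the degree in [22] does not depend on the genus. It remains open whether Steiner Tree has kernels of size $f(h)\,k^{c}$ for an absolute constant $c$. Our argument also does not cover directed graphs, because the exchange in Lemma 5 may reverse the direction in which part of the tree is traversed.
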